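\documentclass[reqno, a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath, amssymb}
\usepackage{hyperref}

\def\C{{\mathbb C}}
\def\R{{\mathbb R}}
\def\Z{{\mathbb Z}}
\def\g{{\mathfrak g}}
\def\n{{\mathfrak n}}
\def\Aut{\mathrm{Aut}}
\def\Out{\mathrm{Out}}
\def\Ad{\mathrm{Ad}}
\def\ad{\mathrm{ad}}
\def\GL{\mathrm{GL}}
\def\dev{\mathrm{dev}}
\def\pr{\mathrm{pr}}
\def\id{\mathrm{id}}
\def\bs{\backslash}

\theoremstyle{plain}
\newtheorem{thry}{Theorem}[section]
\newtheorem{prop}[thry]{Proposition}
\newtheorem{co}[thry]{Corollary}
\newtheorem{dt}[thry]{Definition}
\newtheorem{lm}[thry]{Lemma}
\newtheorem{re}[thry]{Remark}
\newtheorem*{thA}{Theorem \ref{ThAffine}}
\newtheorem*{coA}{Corollary \ref{CoTeich}}
\newtheorem*{thB}{Theorem \ref{ThDense}}
\theoremstyle{remark}
\newtheorem{ex}{Example}[section]
\newtheorem*{pb}{Problem}

\begin{document}

\title{On the classification of complex solvmanifolds}
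\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X=\Gamma\bs G$, $X'=\Gamma'\bs G'$ be compact solvmanifolds of arbitrary dimension, endowed with left-invariant complex structures. A biholomorphism $f:X\to X'$ need not be affine: its lift may involve theta functions. We prove that:
\begin{enumerate}
\item If the isomorphism $\Gamma\to\Gamma'$ induced by $f$ extends to an isomorphism $G\to G'$, then $f$ is isotopic, through biholomorphisms, to an affine map. In particular, on every solvmanifold, two invariant complex structures are isotopic if and only if they are conjugate under $\Ad(G)$.
\item If $\Gamma$, $\Gamma'$ are Zariski dense, the same conclusion holds for every $f$, after a modification of $G$ by a compact torus of holomorphic automorphisms.
\item In all cases $G$ and $G'$ are holomorphically isometric for suitable left-invariant Hermitian metrics.
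\end{enumerate}
For completely solvable groups we obtain an algebraic description of the set of biholomorphism classes and of the group $\Aut(X)/\Aut^0(X)$, and we show that finite groups of automorphisms and Real structures are conjugate to affine ones.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}\label{intro}

The surfaces discovered by Inoue \cite{In} are quotients of the product of a half-plane with $\C$ by solvable groups of affine transformations. Khaled and Teleman \cite{KT} classified them up to biholomorphism. Their classification rests on two facts:
\begin{enumerate}
\item[(A)] An Inoue surface carries exactly one holomorphic connection.
\item[(B)] A biholomorphism between Inoue surfaces lifts to an affine map.
\end{enumerate}
The second fact follows from the first, and it turns the classification into a conjugacy problem for discrete groups. In this article we carry out such a reduction to algebra in every dimension, for the class of manifolds to which Inoue surfaces naturally belong.

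A {\it complex solvmanifold} is a compact quotient $X=\Gamma\bs G$, where $G$ is a simply connected solvable real Lie group endowed with a left-invariant complex structure, and $\Gamma\subset G$ is a lattice. In dimension 2, these manifolds and their finite unramified quotients are the tori and the hyperelliptic, Kodaira and Inoue surfaces \cite{Wa}, \cite{Ha}. In higher dimension the class contains the complex nilmanifolds and the manifolds of Nakamura \cite{Na} and Oeljeklaus--Toma \cite{OT}. Its smooth classification is classical: by a theorem of Mostow \cite{Mo}, the diffeomorphism type of $X$ is determined by $\Gamma$. On the holomorphic side we know of results for the following families:
\begin{itemize}
\item[-] For tori and complex parallelisable nilmanifolds, holomorphic maps are affine \cite{Win}. Wehler recently extended this to all complex nilmanifolds and used it to describe their Teichm\"uller and moduli spaces \cite{We1}, \cite{We2}. This is the closest earlier work.
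\item[-] Automorphisms and biholomorphisms of Oeljeklaus--Toma manifolds were studied by Braunling--Vuletescu \cite{BV} and Kanda \cite{Ka}. Here the key fact is that an intermediate cover has no non-constant holomorphic functions.
\item[-] Cattaneo \cite{Ca} computed the automorphisms of split Nakamura manifolds.
\end{itemize}

For general solvmanifolds both (A) and (B) fail. In Example \ref{ExTheta} we construct a fourfold with automorphisms given by theta functions. So one cannot hope for a vanishing theorem which would force all biholomorphisms to be algebraic. We will show instead that their transcendental part can be removed by an isotopy.

Two biholomorphisms $f$, $f':X\to X'$ will be called {\it isotopic} if $f'=f\circ u$ with $u$ in the identity component $\Aut^0(X)$ of the automorphism group. A map $\Gamma\bs G\to\Gamma'\bs G'$ will be called {\it affine} if it lifts to a map $g\mapsto\varphi(g)a$, where $a\in G'$ and $\varphi:G\to G'$ is an isomorphism with $\varphi(\Gamma)=\Gamma'$. Our main result is:

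\begin{thA}
Let $f:\Gamma\bs G\to\Gamma'\bs G'$ be a biholomorphism of complex solvmanifolds. If the induced isomorphism $\Gamma\to\Gamma'$ extends to an isomorphism $G\to G'$, then $f$ is isotopic to an affine biholomorphism.
\end{thA}

The hypothesis is clearly necessary. It holds when $f$ is homotopic to the identity. Denoting by $\mathcal J(\g)$ the real algebraic set of integrable complex structures on the Lie algebra $\g$ of $G$, we obtain:

\begin{coA}
For every solvmanifold $\Gamma\bs G$, the natural map from $\mathcal J(\g)/\Ad(G)$ to the Teichm\"uller space of $\Gamma\bs G$ is injective.
\end{coA}

The hypothesis also holds, for every $f$, when $G$ and $G'$ are completely solvable. In this case the biholomorphism classes with fundamental group $\Gamma$ are parameterised by
$$
\mathcal J(\g)\big/\Ad(G)\Aut(\Gamma),
$$
and $\Aut(X)/\Aut^0(X)$ is an explicit subgroup of $\Out(\Gamma)$ (Theorem \ref{ThRealType}). Moreover, finite groups of holomorphic or anti-holomorphic automorphisms are conjugate to affine groups (Theorem \ref{ThFinite}). This makes the classification of Real structures and of finite quotients algebraic too.

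In general $\Gamma$ does not determine $G$, because a rotation angle is only determined modulo $2\pi$. This already happens for type I Inoue surfaces (Example \ref{ExInoue}). Changing these angles is called a {\it modification} (Definition \ref{DefModif}); it replaces $G$ by a group $G^\sigma$ and leaves the complex manifold unchanged. For Zariski dense lattices there is no other ambiguity:

\begin{thB}
Let $f:\Gamma\bs G\to\Gamma'\bs G'$ be a biholomorphism of complex solvmanifolds with Zariski dense lattices. Then $f$ is isotopic to an affine biholomorphism $\Gamma\bs G^\sigma\to\Gamma'\bs G'$ for a modification $G^\sigma$ of $G$.
\end{thB}

This is false for arbitrary lattices (Example \ref{ExTorus}). When neither of the two theorems applies we do not obtain a necessary and sufficient criterion, but we show that $X$ still determines its geometry: $G$ and $G'$ are holomorphically isometric for suitable left-invariant Hermitian metrics (Theorem \ref{ThGeneral}). For surfaces, results of this kind are due to Wall \cite{Wa}.

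\vspace{1mm}

Let us explain the method. A biholomorphism gives two transitive actions on one universal cover, and these actions agree on $\Gamma$. Adjoining to $\Gamma$ roots of elements of the nilradical, we obtain an increasing sequence of lattices $\Gamma_k$. On $\Gamma_k$ the two actions differ by a cocycle of a finite group, with values in a torsion free Lie group. The main difficulty is to show that this cocycle takes values in the identity component. We deduce this from a finiteness theorem for developing maps (Theorem \ref{ThFiniteness}). The conjugacy of maximal compact subgroups then trivialises the cocycle, and a dimension argument treats all $k$ at once. What remains is a compact torus, to which the conjugacy theorem applies again.

The idea of obtaining rigidity from commensurable lattices goes back to Margulis (see also \cite{FW}). The developing map is due to Snow \cite{Sn}, and the proof of Proposition \ref{PrCentraliser} is a classical argument on aspherical manifolds \cite{CR}. Modifications appear in the work of Gordon--Wilson on Riemannian solvmanifolds \cite{GW}; they are closely related to Witte's crossed isomorphisms \cite{Wi}.

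\section{The construction of complex solvmanifolds}

\subsection{The parameters}

An element $J\in\mathcal J(\g)$ is an endomorphism of $\g$ with $J^2=-\id$ whose $(-i)$-eigenspace $\g^{0,1}\subset\g\otimes\C$ is a subalgebra. A complex solvmanifold is thus defined by a triple $(G,J,\Gamma)$. Differentiating at the unit element we obtain:

\begin{re}\label{ReAffine}
The affine map defined by $g\mapsto\varphi(g)a$ is holomorphic if and only if $\Ad(a)^{-1}\circ\varphi_*:(\g,J)\to(\g',J')$ is complex linear.
\end{re}

We will usually fix the manifold and let the group vary. Let $Y$ be the universal cover of $X$; it is contractible. We regard $\Gamma$ as a subgroup of the group $\Aut(Y)$ of holomorphic automorphisms, endowed with the compact-open topology. A {\it holomorphic action} of a Lie group on $Y$ is a continuous morphism to $\Aut(Y)$.

\begin{dt}
A uniformising group for $X$ is a connected solvable Lie group $G\subset\Aut(Y)$ which contains $\Gamma$ and acts simply transitively on $Y$.
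\end{dt}

\begin{dt}\label{DefModif}
Let $T$ be a compact torus of automorphisms of the Lie group $G$ which preserve $J$, and let $\sigma:G\to T$ be a $T$-invariant morphism with $\sigma(\Gamma)=\{1\}$. The modification of $G$ defined by $\sigma$ is the subgroup
$$
G^\sigma:=\{(g,\sigma(g))|\ g\in G\}\subset G\rtimes T.
$$
\end{dt}

The group $G\rtimes T$ acts holomorphically on $Y=G$, and $G^\sigma$ is again a uniformising group for $X$. A left-invariant, $T$-invariant Hermitian metric on $G$ is preserved by both $G$ and $G^\sigma$.

\subsection{Lattices in solvable groups}

The group $G$ is {\it completely solvable} if all the operators $\ad(\xi)$, $\xi\in\g$, have real spectrum. A lattice $\Gamma$ is {\it Zariski dense} if $\Ad(\Gamma)$ and $\Ad(G)$ have the same Zariski closure in $\GL(\g)$. We denote by $N$ the nilradical of $G$. We will use the following known results.

\begin{enumerate}
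\item[(L1)] Connected Lie subgroups of a simply connected solvable Lie group are closed and simply connected \cite[Ch. XII]{Ho}. The quotient $G/N$ is a vector group.
\item[(L2)] (Malcev, \cite[Ch. II]{Ra}) A discrete subgroup $\Delta$ of a simply connected nilpotent Lie group is a lattice in a unique connected subgroup $P$. Any morphism from $\Delta$ to a simply connected nilpotent Lie group extends uniquely to $P$. The elements of $P$ having a positive power in $\Delta$ are dense in $P$, and $P$ can be realised as a group of unitriangular matrices in such a way that $\Delta$ has integer entries.
\item[(L3)] (Mostow, \cite[Ch. III]{Ra}) $\Gamma\cap N$ is a lattice in $N$, so $G/\Gamma N$ is a compact torus.
\item[(L4)] (Saito, \cite{Sa}) An isomorphism between lattices of simply connected completely solvable groups extends uniquely to an isomorphism of these groups. The exponential map of such a group is bijective.
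\item[(L5)] (The algebraic hull, \cite[Ch. IV]{Ra}, \cite[Section 3]{BK}) $G$ is a closed, Zariski dense subgroup of a real linear algebraic group $H_G$ with the following properties. Its unipotent radical $U$ contains $N$. The Zariski closure $H_\Gamma$ of $\Gamma$ in $H_G$ also has unipotent radical $U$, and the pair $\Gamma\subset H_\Gamma$ depends only on the abstract group $\Gamma$, up to a unique isomorphism. If $\Gamma$ is Zariski dense, then $H_\Gamma=H_G$.
\end{enumerate}

\subsection{Examples}

\begin{ex}\label{ExInoue}
Let $S$ be a type I Inoue surface with eigenvalues $\alpha$, $\beta$, $\bar\beta$. For any logarithm $\lambda$ of $\beta$, the transformations
$$
(w,z)\mapsto(\alpha^tw+u,\ e^{t\lambda}z+\zeta),\qquad t,u\in\R,\ \zeta\in\C,
$$
form a uniformising group for $S$. Replacing $\lambda$ by $\lambda+2\pi i$ is a modification by the circle of rotations of the $z$-plane.
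\end{ex}

\begin{ex}\label{ExTheta}
Let $G$ be the group of transformations of $\C^4$ given by
$$
(w,z,u_1,u_2)\mapsto\Big(w+a+ib,\ z+bw+\frac{ib^2}{2}+c-\frac{it}{2\pi},\ e^tu_1+v_1,\ e^{-t}u_2+v_2\Big)
$$
with $a,b,c,t\in\R$ and $v\in\C^2$. It acts simply transitively. It is the product of the real Heisenberg group with $\R\ltimes\C^2$, and it is completely solvable. Put $\varepsilon:=\frac{3+\sqrt5}{2}$ and let $x\mapsto x'$ be the conjugation of $\Z[\varepsilon]$. The conditions
$$
a,b,c\in\Z,\quad t\in\Z\log\varepsilon,\quad v=(x+iy,x'+iy')\hbox{ with }x,y\in\Z[\varepsilon]
$$
define a lattice $\Gamma$. One checks on generators that the function
$$
\vartheta(w,z):=e^{2\pi iz}\sum_{n\in\Z}e^{-\pi n^2+2\pi inw}
$$
satisfies $\vartheta\circ\gamma=e^{t(\gamma)}\vartheta$ for $\gamma\in\Gamma$. Therefore
$$
F_s(w,z,u_1,u_2):=(w,\ z,\ u_1+s\vartheta(w,z),\ u_2),\qquad s\in\C,
$$
commutes with $\Gamma$ and defines an automorphism of $X=\Gamma\bs G$. By (L4), an affine map which commutes with $\Gamma$ commutes with $G$. For $s\ne0$ the map $F_s$ does not commute with $z\mapsto z+\frac12$, so it is not affine. Nor does it preserve the flat holomorphic connection which $X$ inherits from $\C^4$.
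\end{ex}

\section{Fundamental properties of complex solvmanifolds}

\subsection{The centraliser of the deck group}

For a subgroup $\Lambda\subset\Aut(Y)$ we denote by $C(\Lambda)$ its centraliser in $\Aut(Y)$. The identity component of a Lie group $C$ is denoted by $C^0$, and we put $\pi_0(C):=C/C^0$.

\begin{prop}\label{PrCentraliser}
$C(\Gamma)$ is a torsion free Lie group, and $C(\Gamma)^0$ covers $\Aut^0(X)$.
\end{prop}

\begin{proof}
$\Aut(X)$ is a Lie group \cite{BM}, and the normaliser of $\Gamma$ in $\Aut(Y)$ is a covering group of it. An automorphism of $X$ close to the identity has a unique lift which is uniformly close to the identity, and this lift commutes with $\Gamma$. So $C(\Gamma)$ is an open subgroup of the normaliser.

Suppose that $c\in C(\Gamma)$ has prime order $\ell$. By Smith theory, its fixed set $Y^c$ is a non-empty $\Z/\ell$-acyclic submanifold of $Y$. It is $\Gamma$-invariant, so
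$$
H^*(\Gamma\bs Y^c,\Z/\ell)\simeq H^*(\Gamma,\Z/\ell)\simeq H^*(X,\Z/\ell).
$$
The right hand side is non-zero in degree $\dim_\R X$. Hence $Y^c=Y$, a contradiction.
\end{proof}

The proposition also applies to finite index subgroups of $\Gamma$. If $\Lambda$ contains such a subgroup, then $C(\Lambda)$ is a torsion free Lie group as well. The properties of these groups which we need are proved in the Appendix.

\begin{re}\label{ReConnected}
Let $\Theta\subset\Gamma$ have finite index, and let $\Lambda\subset\Aut(Y)$ contain $\Theta$ as a normal subgroup of finite index. Then $C(\Lambda)\cap C(\Theta)^0=C(\Lambda)^0$.
\end{re}

\begin{proof}
The left hand side is the subgroup of $C(\Theta)^0$ fixed by the finite group $\Lambda/\Theta$. It is connected by Proposition \ref{PrTorsionFree} (3), and it contains $C(\Lambda)^0$.
\end{proof}

\begin{dt}
A holomorphic function $h$ on $Y$ will be called $\Gamma$-additive if $h\circ\gamma-h$ is constant for every $\gamma\in\Gamma$. We put
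$$
C_1(\Gamma):=\{c\in C(\Gamma)|\ h\circ c=h\hbox{ for every $\Gamma$-additive }h\},
$$
and we denote by $\Pi(\Gamma)$ the image of $C_1(\Gamma)$ in $\pi_0(C(\Gamma))$.
\end{dt}

Note that $C_1(\Gamma)$ does not depend on a uniformising group. It is normalised by every automorphism of $Y$ which normalises $\Gamma$.

\subsection{The developing map}

Let $G$ be a uniformising group, and identify $Y$ with $G$. Let $G_\C$ be the simply connected complex Lie group with Lie algebra $\g\otimes\C$, and let $Q\subset G_\C$ be the connected subgroup with Lie algebra $\g^{0,1}$. It is closed by (L1). The morphism $G\to G_\C$ induces a $G$-equivariant map
$$
\dev:Y\to Z:=G_\C/Q .
$$
Its differential at the unit element is the complex linear isomorphism $(\g,J)\to(\g\otimes\C)/\g^{0,1}$. So $\dev$ is a local biholomorphism. We do not assume that it is injective.

Put $E:=[G_\C,G_\C]$. The quotient $G_\C/EQ$ is a complex vector space, on which $G_\C$ acts by translations. Let $\pr:Z\to G_\C/EQ$ be the projection. The coordinates of $\pr\circ\dev$ are $\Gamma$-additive functions.

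\begin{re}\label{ReFibre}
The fibre $Z_0:=\pr^{-1}(0)$ has a $Q$-equivariant embedding, as a closed algebraic subvariety, in a finite dimensional holomorphic representation $V$ of $Q$.
\end{re}

\begin{proof}
$E$ is a simply connected nilpotent complex Lie group, so it is a unipotent algebraic group. The subgroup $E\cap Q$ is connected, because $Q/(E\cap Q)\simeq EQ/E$ is a vector group. Hence $E\cap Q$ is algebraic and $Z_0=E/(E\cap Q)$ is an affine variety. The action of $Q$ on $Z_0$ is induced by conjugation. It therefore factors through the linear algebraic group of automorphisms of $E$ which preserve $E\cap Q$. An affine variety with an algebraic action of a linear algebraic group has a closed equivariant embedding in a representation.
\end{proof}

\subsection{A finiteness theorem}

The goal of this subsection is to show that, up to finite index, the elements of $\Pi(\Gamma)$ are represented by automorphisms which commute with $G$.

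\begin{thry}\label{ThFiniteness}
Let $G$ be a uniformising group for $X$, and let $B_G$ be the image of $C(G)$ in $\pi_0(C(\Gamma))$. Then $B_G\cap\Pi(\Gamma)$ has finite index in $\Pi(\Gamma)$.
\end{thry}

\begin{proof}
Let $\mathcal E$ be the set of $\Gamma$-equivariant holomorphic maps $e:Y\to Z$ such that $\pr\circ e=\pr\circ\dev$, and let $\mathcal E^*\subset\mathcal E$ be the subset of local biholomorphisms. For $c\in C_1(\Gamma)$ we have $\dev\circ c\in\mathcal E^*$.

\vspace{1mm}\noindent
{\bf Claim 1:} $\mathcal E^*$ is a finite union of holomorphic families of maps, each parameterised by a connected complex manifold.
\vspace{1mm}

The space $\{(y,g)\in Y\times G_\C|\ \dev(y)=gQ\}$ is a holomorphic principal $Q$-bundle over $Y$. Its quotient by the diagonal action of $\Gamma$ is a principal $Q$-bundle $\mathcal P$ over $X$. The formula
$$
s(y,g)=g^{-1}e(y)
$$
identifies $\mathcal E$ with the set of holomorphic sections $s$ of $\mathcal P\times_QZ_0$. By Remark \ref{ReFibre}, this is the subset of $H^0(X,\mathcal P\times_QV)$ defined by the polynomial conditions $s(y,g)\in Z_0$. This vector space is finite dimensional, since $X$ is compact. So $\mathcal E$ is an affine algebraic set, and it is a finite union of connected smooth locally closed subvarieties $\Sigma_j$.

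The pairs $(e,x)\in\Sigma_j\times X$ such that $de$ is not invertible above $x$ form an analytic set. By Remmert's proper mapping theorem, its projection $\Sigma_j\setminus\mathcal E^*$ is analytic in $\Sigma_j$. Hence $\Sigma_j\cap\mathcal E^*$ is empty or is a connected open subset of $\Sigma_j$. This proves Claim 1.

\vspace{1mm}\noindent
{\bf Claim 2:} Let $c$, $c'\in C_1(\Gamma)$. If $\dev\circ c$ and $\dev\circ c'$ belong to the same family, then $c\in C(G)\,c'\,C(\Gamma)^0$.
\vspace{1mm}

Choose a smooth path $(e_t)_{t\in[0,1]}$ in this family from $\dev\circ c$ to $\dev\circ c'$. The vector fields
$$
\xi_t:=-(de_t)^{-1}\Big(\frac{\partial e_t}{\partial t}\Big)
$$
on $Y$ are holomorphic and $\Gamma$-invariant. Since $X$ is compact, they generate a path $(\psi_t)$ in $C(\Gamma)^0$ with $\psi_0=\id$, and we have $e_t\circ\psi_t=e_0$. So $d:=c'\psi_1c^{-1}$ satisfies $\dev\circ d=\dev$. For $y\in Y$, the point $g^{-1}dg(y)$ depends continuously on $g\in G$ and stays in the discrete set $\dev^{-1}(\dev(y))$. Since $G$ is connected, this point is $d(y)$. Thus $d\in C(G)$, and $c=d^{-1}c'\psi_1$ as claimed.

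By the two claims, $\Pi(\Gamma)$ meets only finitely many cosets of $B_G$.
\end{proof}

\subsection{Uniqueness of the nilpotent part}\label{SectNil}

Let $G$, $G'$ be two uniformising groups for $X$, with nilradicals $N$, $N'$. Put
$$
\Delta:=\Gamma\cap N\cap N'.
$$
This subgroup contains $[\Gamma,\Gamma]$. By (L2), $\Delta$ is a lattice in a unique connected subgroup $P\subset N$, and the inclusion $\Delta\subset N'$ extends to a morphism $\theta:P\to N'$. By uniqueness, $\Gamma$ normalises $P$, and $\theta$ commutes with conjugation by $\Gamma$.

We have $\Gamma\cap P=\Delta$. Indeed, an element of $\Gamma\cap P$ has a positive power in $\Delta\subset N'$, and $G'/N'$ is torsion free. Therefore the formula $\theta(p\gamma):=\theta(p)\gamma$ extends $\theta$ to a morphism $P\Gamma\to G'$.

\begin{thry}\label{ThNil}
There exists $c\in C(\Gamma)^0$ such that $c\,\theta(g)\,c^{-1}=g$ for every $g\in P\Gamma$.
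\end{thry}

\begin{proof}
Let $\Delta_k\subset P$ be the subgroup generated by the elements $p$ with $p^{k!}\in\Delta$. Realise $P$ by unitriangular matrices as in (L2). By the binomial formula, the entries of these generators have a common denominator $q$. So the $(i,j)$ entry of any element of $\Delta_k$ lies in $q^{i-j}\Z$ for $i<j$. Hence $\Delta_k$ is discrete and contains $\Delta$ with finite index. The groups $\Delta_k$ increase, they are normalised by $\Gamma$, and their union is dense in $P$.

Put $\Gamma_k:=\Delta_k\Gamma$, and choose a finite index subgroup $\Theta_k\subset\Gamma$ which is normal in $\Gamma_k$. By Lemma \ref{LmOneStep} below, there exists $c_k\in C(\Gamma)^0$ such that
\begin{equation}\label{ck}
c_k\,\theta(g)\,c_k^{-1}=g\ \hbox{ for every }g\in\Gamma_k .
\end{equation}
The connected Lie groups $C(\Gamma_k)^0$ decrease, so they all coincide for $k\geq m$, say. Let $k\geq m$. By (\ref{ck}), the element $c_kc_m^{-1}$ commutes with $\Gamma_m$. It also belongs to $C(\Gamma)^0\subset C(\Theta_m)^0$. Remark \ref{ReConnected} gives
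$$
c_kc_m^{-1}\in C(\Gamma_m)^0=C(\Gamma_k)^0 .
$$
So (\ref{ck}) remains true when $c_k$ is replaced by $c_m$. By density, $c:=c_m$ has the required property.
\end{proof}

\begin{lm}\label{LmOneStep}
For every $k$ there exists $c_k\in C(\Gamma)^0$ satisfying (\ref{ck}).
\end{lm}

\begin{proof}
Put $\Theta:=\Theta_k$, $F:=\Gamma_k/\Theta$ and $C:=C(\Theta)$. The finite group $F$ acts on $C$ by conjugation. For $g\in\Gamma_k$, the automorphisms $g$ and $\theta(g)$ act in the same way on $\Theta$ by conjugation, so
$$
z(g):=\theta(g)g^{-1}\in C .
$$
We have $z(gg')=z(g)\cdot gz(g')g^{-1}$, and $z(g\gamma)=z(g)$ for $\gamma\in\Gamma$. In particular $z$ defines a cocycle $F\to C$, and each of its values is of the form $z(p)$ with $p\in\Delta_k$. Fix such a $p$.

\vspace{1mm}\noindent
{\bf Claim 1:} $z(p)\in C_1(\Theta)$.
\vspace{1mm}

Let $h$ be $\Theta$-additive, and let $\chi:\Theta\to\C$ be the morphism $\gamma\mapsto h\circ\gamma-h$. By (L2), its restriction to the lattice $\Theta\cap P$ extends uniquely to a morphism $\chi_P:P\to\C$, which is invariant under conjugation by $\Theta$. For $\gamma\in\Theta$ the commutator $p\gamma p^{-1}\gamma^{-1}$ lies in $\Theta\cap P$, and
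$$
\chi(p\gamma p^{-1}\gamma^{-1})=\chi_P(p)-\chi_P(\gamma p\gamma^{-1})=0 .
$$
So $\chi(p\gamma p^{-1})=\chi(\gamma)$. It follows that $h\circ p-h$ and $h\circ\theta(p)-h$ are $\Theta$-invariant holomorphic functions, hence constants. Choose $r>0$ with $p^r\in\Theta$. Since $\theta(p)^r=p^r$, both constants are equal to $\chi(p^r)/r$. Thus $h\circ z(p)=h$.

\vspace{1mm}\noindent
{\bf Claim 2:} $z(p)\in C^0$.
\vspace{1mm}

Put $\Pi:=\Pi(\Theta)\subset\pi_0(C)$. By Claim 1 we can consider the two elements
$$
a:=(1,[p]),\qquad a':=([z(p)],[p])
$$
of $\Pi\rtimes F$. They have finite order, because $z$ is a cocycle. They act on $\Pi$ as conjugation by $p\in G$ and by $\theta(p)\in G'$ respectively. So $a$ commutes with $\Pi\cap B_G$, and $a'$ commutes with $\Pi\cap B_{G'}$.

Apply Theorem \ref{ThFiniteness} to the two uniformising groups $G$, $G'$ of $\Theta\bs Y$. We see that $\Pi\cap B_G\cap B_{G'}$ has finite index in $\Pi\rtimes F$. Therefore the centre of the group $A:=\langle a,a'\rangle$ has finite index in $A$. By Schur's theorem, $[A,A]$ is finite. The abelian group $A/[A,A]$ is generated by two elements of finite order, so $A$ is finite. In particular $a'a^{-1}=([z(p)],1)$ has finite order. But $\pi_0(C)$ is torsion free by Proposition \ref{PrTorsionFree} (1). This proves Claim 2.

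\vspace{1mm}
By Claim 2 and Proposition \ref{PrTorsionFree} (2), there exists $c_k\in C^0$ with $c_k\,z(g)\,gc_k^{-1}g^{-1}=1$ for every $g\in\Gamma_k$. This is formula (\ref{ck}). Taking $g\in\Gamma$ we see that $c_k$ commutes with $\Gamma$, so $c_k\in C(\Gamma)^0$ by Remark \ref{ReConnected}.
\end{proof}

\subsection{Gluing holomorphic actions}

The following result will allow us to pass from nilpotent subgroups to the whole group.

\begin{prop}\label{PrGlue}
Let $L$ be a Lie group with countably many components, and let $\Lambda\supset\Gamma$ be a closed normal subgroup such that $L/\Lambda$ is a compact torus. Let $L_1$, $L_2$ be closed subgroups containing $\Lambda$, such that $L=L_1L_2$ and the quotients $L_i/\Lambda$ are connected. Let $\alpha_i:L_i\to\Aut(Y)$ be holomorphic actions which agree on $\Lambda$ and extend the action of $\Gamma$.

Then there exist $c\in C(\Gamma)^0$ and a holomorphic action $\alpha$ of $L$ such that
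$$
\alpha|_{L_1}=\alpha_1,\qquad\alpha|_{L_2}=c\,\alpha_2\,c^{-1}.
$$
\end{prop}

\begin{proof}
Put $C:=C(\alpha_1(\Lambda))$; it is a closed subgroup of $C(\Gamma)$. Consider the topological group
$$
M:=\{(u,l)\in\Aut(Y)\times L|\ u\,\alpha_1(\lambda)\,u^{-1}=\alpha_1(l\lambda l^{-1})\hbox{ for every }\lambda\in\Lambda\}.
$$
It contains the graphs of $\alpha_1$ and $\alpha_2$, and the projection $M\to L$ has kernel $C$. This projection is surjective and has continuous local sections, because the multiplication $L_1\times L_2\to L$ is a surjective submersion. So $M$ is locally homeomorphic to $C\times L$, and it is a Lie group \cite{MZ}.

The graph of $\alpha_1|_\Lambda$ is a closed normal subgroup of $M$. The corresponding quotient $\bar M$ fits in an exact sequence
$$
1\to C\to\bar M\to L/\Lambda\to1 .
$$
The graph of $\alpha_i$ defines a compact connected subgroup $K_i\simeq L_i/\Lambda$ of $\bar M^0$. By Theorem \ref{ThCIM}, there exist a maximal compact subgroup $K\subset\bar M^0$ and $x\in\bar M^0$ such that $K$ contains both $K_1$ and $xK_2x^{-1}$.

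The morphism $K\to L/\Lambda$ is injective, because $C$ has no non-trivial compact subgroup. It is surjective, because $L/\Lambda$ is abelian and is generated by the images of $K_1$ and $K_2$. Therefore $\bar M=C\rtimes K$, and we can write $x=kc$ with $k\in K$, $c\in C^0$. Then $cK_2c^{-1}\subset K$. The pre-image of $K$ in $M$ is the graph of the required action $\alpha$.
\end{proof}

\section{The classification of complex solvmanifolds}

Let $f:\Gamma\bs G\to\Gamma'\bs G'$ be a biholomorphism, and let $\tilde f:Y=G\to G'$ be a lift of $f$. We identify $\Gamma'$ with $\Gamma$ via $\gamma\mapsto\tilde f\gamma\tilde f^{-1}$. The left translations give two simply transitive holomorphic actions
\begin{equation}\label{TwoActions}
\alpha:G\to\Aut(Y),\ \alpha(g)=g,\qquad\alpha':G'\to\Aut(Y),\ \alpha'(g')=\tilde f^{-1}g'\tilde f,
\end{equation}
which agree on $\Gamma$. For $c\in C(\Gamma)^0$, replacing $\tilde f$ by $\tilde fc^{-1}$ replaces $\alpha'$ by $c\alpha'c^{-1}$, and $f$ by an isotopic biholomorphism. So we have to solve the following:

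\begin{pb}
Compare two simply transitive holomorphic actions on $Y$ which agree on $\Gamma$, up to conjugation by $C(\Gamma)^0$.
\end{pb}

For two actions of the same group the answer is:

\begin{thry}\label{ThUnique}
Let $\alpha$, $\beta$ be simply transitive holomorphic actions of $G$ on $Y$ which extend the action of $\Gamma$. Then $\alpha=c\beta c^{-1}$ for some $c\in C(\Gamma)^0$.
\end{thry}

\begin{proof}
Apply Theorem \ref{ThNil} to the uniformising groups $\alpha(G)$, $\beta(G)$, identifying $G$ with $\alpha(G)$. Here $\Delta=\Gamma\cap N$, so $P=N$ by (L3), and $\theta=\beta|_{N\Gamma}$ by (L2). After conjugating $\beta$ by an element of $C(\Gamma)^0$, we may thus assume that $\alpha$ and $\beta$ agree on $N\Gamma$. Now apply Proposition \ref{PrGlue} with $L=L_1=L_2=G$ and $\Lambda=N\Gamma$.
\end{proof}

\begin{thry}\label{ThAffine}
Let $f:\Gamma\bs G\to\Gamma'\bs G'$ be a biholomorphism of complex solvmanifolds. If the induced isomorphism $\Gamma\to\Gamma'$ extends to an isomorphism $G\to G'$, then $f$ is isotopic to an affine biholomorphism.
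\end{thry}

\begin{proof}
Let $\varphi$ be such an extension. Apply Theorem \ref{ThUnique} to $\alpha$ and $\beta:=\alpha'\circ\varphi$. The map $F:=\tilde fc^{-1}$ satisfies $F(gy)=\varphi(g)F(y)$, so $F(g)=\varphi(g)F(1)$.
\end{proof}

Recall that the Teichm\"uller space of a closed manifold is the set of its complex structures modulo the diffeomorphisms which are smoothly isotopic to the identity.

\begin{co}\label{CoTeich}
For every solvmanifold $\Gamma\bs G$, the natural map from $\mathcal J(\g)/\Ad(G)$ to the Teichm\"uller space of $\Gamma\bs G$ is injective.
\end{co}

\begin{proof}
The map is well defined because right translations are smoothly isotopic to the identity. A biholomorphism $(\Gamma\bs G,J)\to(\Gamma\bs G,J')$ which is homotopic to the identity has a lift which commutes with $\Gamma$. The proof of Theorem \ref{ThAffine}, with $\varphi=\id$, shows that it is isotopic to a right translation. By Remark \ref{ReAffine}, $J$ and $J'$ are conjugate under $\Ad(G)$.
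\end{proof}

\subsection{The classification for completely solvable groups}

In this subsection $G$ is completely solvable. By (L4), $\Aut(\Gamma)$ is a subgroup of $\Aut(\g)$, and $\Out(\Gamma)$ acts on $\mathcal J(\g)/\Ad(G)$.

\begin{re}\label{ReCG}
The group $C(G)$ is connected.
\end{re}

\begin{proof}
$C(G)$ consists of the right translations by elements $a$ such that $\Ad(a)$ commutes with $J$. Write $a=\exp(\xi)$. Since $\ad(\xi)$ has real spectrum, it is a polynomial in $\Ad(a)=e^{\ad(\xi)}$. So $\Ad(\exp(t\xi))$ commutes with $J$ for every $t\in\R$.
\end{proof}

\begin{thry}\label{ThRealType}
Let $\Gamma$ be a lattice in a simply connected, completely solvable group $G$.
\begin{enumerate}
\item The biholomorphism classes of complex solvmanifolds which are defined by completely solvable groups and have fundamental group isomorphic to $\Gamma$ correspond bijectively to the points of $\mathcal J(\g)/\Ad(G)\Aut(\Gamma)$.
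\item For $X=(\Gamma\bs G,J)$, the natural morphism $\Aut(X)/\Aut^0(X)\to\Out(\Gamma)$ is an isomorphism onto the stabiliser of $[J]\in\mathcal J(\g)/\Ad(G)$.
\end{enumerate}
\end{thry}

\begin{proof}
By (L4), every manifold considered in (1) is of the form $(\Gamma\bs G,J)$, and Theorem \ref{ThAffine} applies to every biholomorphism between two of them. Together with Remark \ref{ReAffine}, this proves (1) and identifies the image in (2). An automorphism with trivial image in $\Out(\Gamma)$ is isotopic to one induced by an element of $C(G)$. It belongs to $\Aut^0(X)$ by Remark \ref{ReCG}.
\end{proof}

\begin{thry}\label{ThFinite}
Let $X$, $X'$ be complex solvmanifolds defined by completely solvable groups. Let $F$ be a finite group of holomorphic or anti-holomorphic automorphisms of $X$.
\begin{enumerate}
\item There exists $u\in\Aut^0(X)$ such that $uFu^{-1}$ consists of affine maps.
\item Suppose that $F$ acts by affine maps on both $X$ and $X'$. Then any $F$-equivariant biholomorphism $X\to X'$ is isotopic to an $F$-equivariant affine biholomorphism.
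\end{enumerate}
\end{thry}

\begin{proof}
(1) Let $\mathcal S$ be the set of simply transitive holomorphic actions of $G$ on $Y$ which extend the action of $\Gamma$. Let $\delta$ be a lift of an element of $F$. By (L4), conjugation by $\delta$ on $\Gamma$ extends to an automorphism $\varphi_\delta$ of $G$. The formula
$$
(\delta\cdot\beta)(g):=\delta\,\beta(\varphi_\delta^{-1}(g))\,\delta^{-1}
$$
defines an action of the group of these lifts on $\mathcal S$, for which $\Gamma$ acts trivially. Note that $\delta\cdot\alpha=\alpha$ if and only if $\delta$ is affine.

We obtain an action of $C(\Gamma)^0\rtimes F$ on $\mathcal S$, and $C(\Gamma)^0$ acts transitively by Theorem \ref{ThUnique}. The stabiliser of $\alpha$ is therefore a closed subgroup which is an extension of $F$ by the connected, torsion free group $C(G)$. By Theorem \ref{ThCIM}, a maximal compact subgroup of this stabiliser projects isomorphically onto $F$. By Proposition \ref{PrTorsionFree} (2), this subgroup is conjugate to $F$ under $C(\Gamma)^0$. Hence $F$ fixes a point $c\alpha c^{-1}$ of $\mathcal S$, with $c\in C(\Gamma)^0$. This means that the maps $c^{-1}\delta c$ are affine.

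(2) With the notation of the proof of Theorem \ref{ThAffine}, both $\alpha$ and $\beta$ are fixed by $F$. The set of $c\in C(\Gamma)^0$ with $c\beta c^{-1}=\alpha$ is then an $F$-invariant coset $C(G)c_0$. The map $\delta\mapsto c_0\,\delta c_0^{-1}\delta^{-1}$ is a cocycle $F\to C(G)$. By Remark \ref{ReCG} and Proposition \ref{PrTorsionFree} (2), the coset contains an element $c$ fixed by $F$. The map $\tilde fc^{-1}$ induces the required biholomorphism.
\end{proof}

\begin{co}
Let $X$ be a complex solvmanifold defined by a completely solvable group.
\begin{enumerate}
\item The isomorphism classes of Real structures on $X$ correspond bijectively to the anti-holomorphic affine involutions of $X$, modulo conjugation by affine biholomorphisms.
\item A complex manifold which has $X$ as a finite unramified cover is the quotient of a complex solvmanifold by a finite group of affine biholomorphisms.
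\end{enumerate}
\end{co}

\begin{proof}
For (1), apply Theorem \ref{ThFinite} with $F=\Z/2$. For (2), apply it to the deck group of a finite Galois cover which dominates $X$.
\end{proof}

\subsection{The classification for Zariski dense lattices}

We come back to arbitrary groups and to the actions (\ref{TwoActions}). By (L5), the hulls $H_G$ and $H_{G'}$ contain the same group $H_\Gamma$, and $N$, $N'$ are subgroups of its unipotent radical $U$. The group $P$ of section \ref{SectNil} is the unique connected subgroup of $U$ in which $\Delta$ is a lattice. So it is contained in both $N$ and $N'$, and $\theta$ is the restriction of $\alpha'$ to $P\Gamma$. Since $P$ is Zariski closed and contains $[\Gamma,\Gamma]$, we have
\begin{equation}\label{Commutator}
[H_\Gamma,H_\Gamma]\subset P .
\end{equation}
Theorem \ref{ThNil} now reads:

\begin{re}\label{ReAgree}
After an isotopy of $f$, the actions $\alpha$ and $\alpha'$ agree on $P\Gamma$.
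\end{re}

\begin{thry}\label{ThDense}
Let $f:\Gamma\bs G\to\Gamma'\bs G'$ be a biholomorphism of complex solvmanifolds with Zariski dense lattices. Then $f$ is isotopic to an affine biholomorphism $\Gamma\bs G^\sigma\to\Gamma'\bs G'$ for a modification $G^\sigma$ of $G$.
\end{thry}

\begin{proof}
Both $G$ and $G'$ are closed subgroups of $H_\Gamma$. By (\ref{Commutator}), the Lie group $H_\Gamma/P\Gamma$ is abelian, and $G/P\Gamma$, $G'/P\Gamma$ are compact tori in it. So $L:=GG'$ is a closed subgroup of $H_\Gamma$, and $L/P\Gamma$ is a compact torus. By Remark \ref{ReAgree} and Proposition \ref{PrGlue}, we may assume after an isotopy that $\alpha$ and $\alpha'$ are restrictions of one holomorphic action of $L$.

The subgroup $G$ is normal in $L$ and acts simply transitively. Hence $L=G\rtimes T$, where $T\simeq L/G$ is the stabiliser of $1\in Y$. It is a compact torus, and it acts on $Y=G$ by group automorphisms which preserve $J$.

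Since $G'$ also acts simply transitively, the projection $G'\to G$, $gt\mapsto g$, is bijective. The group $L/P$ is abelian, so it is the direct product $(G/P)\times T$. Its subgroup $G'/P$ is therefore the graph of a morphism $\sigma:G/P\to T$. This morphism is $T$-invariant, and it is trivial on $\Gamma\subset G\cap G'$. Replacing $T$ by its image in $\Aut(G)$, we obtain $\alpha'(G')=G^\sigma$. So $\tilde f$ conjugates $G^\sigma$ onto $G'$, which means that it is affine.
\end{proof}

\begin{co}
Two complex solvmanifolds $(\Gamma\bs G,J)$, $(\Gamma'\bs G',J')$ with Zariski dense lattices are biholomorphic if and only if there exist a modification $G^\sigma$, an isomorphism $\varphi:G^\sigma\to G'$ with $\varphi(\Gamma)=\Gamma'$, and $a\in G'$ such that $\Ad(a)^{-1}\circ\varphi_*$ is complex linear. Any biholomorphism between them is isotopic to an isometry of suitable left-invariant Hermitian metrics.
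\end{co}

\subsection{The general case}

\begin{thry}\label{ThGeneral}
Let $f:\Gamma\bs G\to\Gamma'\bs G'$ be any biholomorphism of complex solvmanifolds. After an isotopy of $f$, the groups $G$ and $G'':=\tilde f^{-1}G'\tilde f$ are contained in a connected Lie group $M$ of automorphisms of $Y$. Moreover, there exists $x\in M$ such that $G$ and $xG''x^{-1}$ preserve a common Hermitian metric.

In particular $G$ and $G'$ are holomorphically isometric for suitable left-invariant Hermitian metrics.
\end{thry}

\begin{proof}
Put $\hat N:=NN'\subset U$. By (\ref{Commutator}) and (L3), $\hat N\Gamma$ is a closed subgroup of $H_\Gamma$, and $\hat N\Gamma/P\Gamma$ is the product of the compact tori $N\Gamma/P\Gamma$ and $N'\Gamma/P\Gamma$ in an abelian group. Use Remark \ref{ReAgree}, and apply Proposition \ref{PrGlue} with $L_1=N\Gamma$, $L_2=N'\Gamma$, $\Lambda=P\Gamma$. After an isotopy, we obtain a holomorphic action $\psi$ of $\hat N\Gamma$ which agrees with $\alpha$ on $N\Gamma$ and with $\alpha'$ on $N'\Gamma$.

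We have $[H_G,H_G]\subset N$, since $N$ is Zariski closed and contains $[G,G]$. So we can apply Proposition \ref{PrGlue} again, inside $H_G$, with $L_1=\hat N\Gamma$, $L_2=G$ and $\Lambda=N\Gamma$. We find a $C(\Gamma)^0$-conjugate of $\alpha(G)$ which normalises $R:=\psi(\hat N)$ and commutes with $\Gamma$ modulo $R$. The same argument applies to $\alpha'(G')$. Conjugating all these groups by one element of $C(\Gamma)^0$ and changing $f$ by an isotopy, we may assume that $G$ and $G''$ themselves have these two properties.

Let $\mathfrak r$ be the Lie algebra of vector fields defined by $R$. The holomorphic vector fields $\xi$ on $Y$ such that
$$
[\xi,\mathfrak r]\subset\mathfrak r,\qquad\gamma_*\xi-\xi\in\mathfrak r\ \hbox{ for every }\gamma\in\Gamma
$$
form a real Lie algebra, which contains the Lie algebras of $R$, $G$ and $G''$. It is finite dimensional. Indeed, if $\gamma_1,\dots,\gamma_s$ generate $\Gamma$, then the kernel of the map $\xi\mapsto(\gamma_{j*}\xi-\xi)_j\in\mathfrak r^s$ is contained in $H^0(X,T_X)$. By a theorem of Palais \cite{Pa}, complete vector fields which generate a finite dimensional Lie algebra generate a Lie transformation group. So $R$, $G$ and $G''$ generate a connected Lie group $M$.

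The subgroup $R\Gamma$ is normal in $M$. It is closed, because it contains the discrete group $\Gamma$ cocompactly. The images of $G$ and $G''$ in $M/R\Gamma$ are compact. By Theorem \ref{ThCIM}, there exists $x\in M$ such that the images of $G$ and $xG''x^{-1}$ lie in one compact subgroup. The pre-image of this subgroup in $M$ contains $\Gamma$ cocompactly, so it acts properly on $Y$. It therefore preserves a Hermitian metric.
\end{proof}

The element $x$ need not commute with $\Gamma$. The next example shows that it cannot be omitted, and hence that Theorem \ref{ThDense} fails for arbitrary lattices.

\begin{ex}\label{ExTorus}
Let $X=\C^3/\Z[i]^3$. For $s\in\GL(2,\C)$, the transformations
$$
(w,z)\mapsto\big(w+a,\ s\,\mathrm{diag}(e^{2\pi i\Re(a)},1)\,s^{-1}z+b\big),\qquad a\in\C,\ b\in\C^2,
$$
form a uniformising group $G_s$. The group $C(\Gamma)$ consists of the translations, and it normalises every $G_s$. For $s=\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$, the group generated by $G_{\id}$ and $G_s$ contains a non-trivial unipotent linear map, so it preserves no metric.
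\end{ex}

\section{Appendix: Torsion free Lie groups}

We have used the following form of the theorem of Cartan, Iwasawa, Malcev and Mostow.

\begin{thry}\label{ThCIM} {\rm\cite[Ch. XV, Theorem 3.1]{Ho}}
Let $M$ be a Lie group with finitely many components. Any compact subgroup of $M$ is contained in a maximal one. The maximal compact subgroups are conjugate under $M^0$ and meet every component. If $K$ is one of them, there exist $\Ad(K)$-invariant subspaces $S_1,\dots,S_r$ of the Lie algebra of $M$ such that
$$
S_1\times\dots\times S_r\times K\to M,\qquad(s_1,\dots,s_r,k)\mapsto\exp(s_1)\cdots\exp(s_r)k
$$
is a diffeomorphism.
\end{thry}

\begin{prop}\label{PrTorsionFree}
Let $C$ be a torsion free Lie group, and let $F$ be a finite group acting on $C^0$ by automorphisms.
\begin{enumerate}
\item $\pi_0(C)$ is torsion free.
\item For any cocycle $z:F\to C^0$ there exists $c\in C^0$ such that $c\,z(g)\,g(c)^{-1}=1$ for every $g\in F$.
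\item The subgroup of $C^0$ fixed by $F$ is connected.
\end{enumerate}
\end{prop}

\begin{proof}
A non-trivial compact Lie group has non-trivial elements of finite order. So every compact subgroup of $C$ is trivial.

(1) The pre-image in $C$ of a finite subgroup of $\pi_0(C)$ has finitely many components. Its maximal compact subgroup is trivial and meets all of them, so there is only one.

(2) Any compact subgroup of $M:=C^0\rtimes F$ projects injectively to $F$. Hence $F$ and the graph $\{(z(g),g)|\ g\in F\}$ are both maximal compact subgroups of $M$. They are conjugate by an element $c\in C^0$, and this gives the formula.

(3) Apply the last statement of Theorem \ref{ThCIM} to $M$ and $K=F$. It gives an $F$-equivariant diffeomorphism from a linear representation of $F$ onto $C^0$. The fixed subgroup corresponds to a linear subspace.
\end{proof}

\end{document}
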